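\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\ndemi}{\frac{n}{2}}
\def\qed{\hfill$\square$}

\begin{document}
\title[Spectrum on forms and Yamabe invariant at infinity]{Spectrum on forms, Poincar\'e-Einstein manifolds and Yamabe invariant at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X^{n+1},g)$, $n\geq 3$, be a Poincar\'e-Einstein manifold whose conformal infinity has non-negative Yamabe invariant. Lee proved in 1995 that its Laplacian on functions has the same spectrum as that of hyperbolic space. We determine the degrees in which this remains true for differential forms. The main result is that the spectrum of the Hodge Laplacian on $1$-forms is exactly $[(\ndemi-1)^2,\infty)$, with no assumption on the Weyl tensor or on the topology. In dimensions $4$ and $5$ it follows that the spectrum is the hyperbolic one in every degree. In contrast, there can be arbitrarily many small eigenvalues in each degree $2\leq k<\ndemi$. The proof relies on a Hardy inequality for the trace-free Hessian of Lee's eigenfunction.
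\end{abstract}

\maketitle

\section{Introduction}

Let $\bar X$ be a smooth compact connected manifold of dimension $n+1$, with interior $X$ and non-empty boundary $M$, and let $x$ be a smooth defining function of $M$. We call a smooth metric $g$ on $X$ \emph{Poincar\'e-Einstein} if
\[\Ric(g)=-ng\]
and if $x^2g$ extends to a $C^{3,\gamma}$ metric on $\bar X$, for some $\gamma\in(0,1)$, whose restriction $h_0$ to $TM$ is smooth. The class $[h_0]$ is the \emph{conformal infinity} of $g$. It is of \emph{non-negative Yamabe type} if it contains a metric with non-negative scalar curvature.

Let $\Delta_k=d\delta+\delta d$ be the Laplacian of $g$ on $k$-forms and $\sigma(\Delta_k)$ its $L^2$ spectrum. For the hyperbolic space $\hh^{n+1}$, Donnelly \cite{Do} showed that this spectrum is
\begin{equation}\label{Sigma}
\Sigma_k=\begin{cases}
[(\ndemi-k)^2,\infty) & \textrm{if } k\leq \ndemi,\\
\{0\}\cup[\frac14,\infty) & \textrm{if } k=\frac{n+1}{2},\\
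\Sigma_{n+1-k} & \textrm{if } k\geq \ndemi+1.
\end{cases}
\end{equation}
By a theorem of Mazzeo \cite{Ma}, $\Sigma_k$ is also the essential spectrum of any asymptotically hyperbolic metric. The interior of $X$ may however produce eigenvalues outside $\Sigma_k$, and it is natural to ask whether the conformal infinity alone can exclude them. For functions this is answered by the theorem of Lee \cite{Lee}: if $[h_0]$ is of non-negative Yamabe type, then $\sigma(\Delta_0)=\Sigma_0$. It extends results of Sullivan \cite{Su} and Schoen-Yau \cite{SY} on hyperbolic manifolds, and it was refined by Guillarmou-Qing \cite{GQ} into a statement about scattering poles.\\

For forms, the answer is known in constant curvature. Carron and Pedon \cite{CP} proved that $\sigma(\Delta_k)=\Sigma_k$ in all degrees on a convex co-compact quotient of $\hh^{n+1}$ with critical exponent at most $\ndemi$; see also Bunke-Olbrich \cite{BO}. By \cite{SY}, this includes the quotients of non-negative Yamabe type. These proofs rely on harmonic analysis on $\hh^{n+1}$.

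For general Einstein metrics of non-negative Yamabe type, the question has to our knowledge remained open, and we know of two partial results, both for $k=1$. First, Lee's theorem together with the Bochner formula and the Kato inequality gives
\begin{equation}\label{oldbound}
\Delta_1\geq \frac{n^2}{4}-n=\Big(\ndemi-1\Big)^2-1,
\end{equation}
which says nothing for $n\leq 4$. Second, $\Delta_1$ has no $L^2$ kernel when $n\geq 3$. By Mazzeo's Hodge theorem, this is a form of the theorem of Witten-Yau \cite{WY} and Cai-Galloway \cite{CG} on the homology of $X$. It was derived from Lee's theorem by Wang \cite{Wa}; see also Li-Wang \cite{LW}.

Our main result gives the exact spectrum.

\begin{theo}\label{th1}
Let $(X^{n+1},g)$, $n\geq 3$, be a Poincar\'e-Einstein manifold whose conformal infinity is of non-negative Yamabe type. Then
\[\sigma(\Delta_1)=\Big[\Big(\ndemi-1\Big)^2,\infty\Big),\]
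and $(\ndemi-1)^2$ is not an eigenvalue.
\end{theo}

Equivalently, the spectrum of $\nabla^*\nabla$ on vector fields is $[\frac{n^2}{4}+1,\infty)$. Some condition at infinity is needed: if $(M,h)$ is a compact hyperbolic manifold, then $(\cosh t)^{-n}dt$ is an $L^2$ harmonic form for the metric $dt^2+\cosh^2(t)h$ on $\rr\times M$.

In higher degrees, Einstein metrics behave differently from hyperbolic ones.

\begin{prop}\label{small}
Let $2\leq k<\ndemi$, $m\in\nn$ and $\eps>0$. There is a Poincar\'e-Einstein metric on $\rr^2\times S^{n-1}$, whose conformal infinity contains a metric of positive scalar curvature, such that $\Delta_k$ has $m$ linearly independent coclosed $L^2$ eigenforms with eigenvalues in $(0,\eps)$.
\end{prop}

These two results settle the question in all degrees and dimensions.

\begin{theo}\label{th2}
Let $n\geq 3$, $0\leq k\leq n+1$ and $k'=\min(k,n+1-k)$. The following are equivalent.\\
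\textbf{(i)} One has $\sigma(\Delta_k)=\Sigma_k$ on every Poincar\'e-Einstein manifold of dimension $n+1$ whose conformal infinity is of non-negative Yamabe type.\\
\textbf{(ii)} Either $k'\leq 1$, or $k'=\ndemi$, or $(n,k)=(3,2)$.\\
In particular, \textbf{(i)} holds in all degrees if and only if $n+1$ is $4$ or $5$.
\end{theo}

The lower bound in Theorem \ref{th1} uses the conformal infinity only through a function constructed by Lee, and it uses only a lower bound on the Ricci tensor. We prove it in the following form, which also applies to every Riemannian covering of $X$.

\begin{theo}\label{th3}
Let $(X^{n+1},g)$, $n\geq 3$, be a complete connected manifold with $\Ric\geq -ng$. Assume that there is a smooth function $u>0$ such that
\begin{equation}\label{hypu}
(\Delta_0+n+1)u=0,\qquad |du|\leq u .
\end{equation}
Then every $1$-form $\alpha$ with $\alpha,d\alpha,\delta\alpha\in L^2$ satisfies
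\[\|d\alpha\|^2+\|\delta\alpha\|^2\geq \Big(\ndemi-1\Big)^2\|\alpha\|^2+\frac17\int_X\Big(1-\frac{|du|^2}{u^2}\Big)|\alpha|^2 .\]
\end{theo}

Let us describe the difficulty. Lee's proof compares with the supersolution $u^{-n/2}$, and it involves only the gradient and the Laplacian of $u$. The analogous integration by parts for forms, which goes back to Donnelly-Xavier \cite{DX}, involves the whole Hessian. Its trace-free part $uE$ has no sign, and we have no a priori pointwise bound on it. For $1$-forms, the Bochner formula gives a second relation in which $E$ appears with the opposite sign. But the combination of the two which eliminates $E$ has a negative coefficient in front of $\cjg\alpha,du\cjd^2$.

We therefore keep a term linear in $E$, and we control it by a Hardy inequality, Proposition \ref{hardy}. This inequality is the main new ingredient. It is linked to the two relations by a refined Kato inequality, of the type studied in \cite{Br,CGH} and used in \cite{Wa,LW}.\\

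Our results describe the spectrum as a set; we do not study eigenvalues embedded in the interior of $\Sigma_k$. We also do not know whether the weaker assumption $\sigma(\Delta_0)=\Sigma_0$ suffices in Theorem \ref{th1}, as it does for the equality $\sigma(\Delta_1)=\Sigma_1$ in constant curvature.

\section{The Laplacian on forms and Lee's function}

\subsection{The Laplacian on a complete manifold}\label{lapl}
All tensors are real, and we identify vectors with $1$-forms by the metric. Integrals are over $X$ with the Riemannian measure, and $\|\cdot\|$ is the $L^2$ norm. In an orthonormal frame, we use the norm $|S|^2=\sum_{i,j}S_{ij}^2$ for symmetric $2$-tensors and the norm $|F|^2=\sum_{i<j}F_{ij}^2$ for $2$-forms. For a $1$-form $\alpha$ we set
\[S_{ij}=\tfrac12(\nabla_i\alpha_j+\nabla_j\alpha_i),\qquad F_{ij}=(d\alpha)_{ij}=\nabla_i\alpha_j-\nabla_j\alpha_i .\]
Thus $|\nabla\alpha|^2=|S|^2+\frac12|F|^2$ and ${\rm tr}\,S=\dv\alpha=-\delta\alpha$.

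On a complete manifold, $d+\delta$ and its square are essentially self-adjoint on compactly supported smooth forms \cite{Ch}. In particular, such forms are dense, for the graph norm, in
\[\mc{D}^k:=\{\omega\in L^2(X,\Lambda^k);\ d\omega\in L^2,\ \delta\omega\in L^2\},\]
which is the form domain of $\Delta_k$. Moreover $d$ and $\delta$ commute with the spectral projectors of the Laplacian. If $\Ric\geq -ng$, the Bochner formula gives
\begin{equation}\label{bochner}
\|\nabla\alpha\|^2\leq \|d\alpha\|^2+\|\delta\alpha\|^2+n\|\alpha\|^2
\end{equation}
for compactly supported $1$-forms, hence for all $\alpha\in\mc{D}^1$. Every element of $\mc{D}^1$ is therefore a limit of compactly supported smooth forms in the Sobolev space $H^1$.

\subsection{Poincar\'e-Einstein manifolds}
The inclusion of the hyperbolic spectrum is part of Mazzeo's results. We recall the argument, since our compactification has finite regularity.

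\begin{lem}\label{inclusion}
On a Poincar\'e-Einstein manifold, $\Sigma_k\subset\sigma(\Delta_k)$ for all $k$.
\end{lem}
\textsl{Proof}: The Einstein equation implies $|dx|_{x^2g}=1$ on $M$. So there are coordinates $(x,y)$ centered at a point of $M$ in which $x^2g$ is Euclidean at the origin. As $t\to 0$, the pull-back of $g$ by $(x,y)\mapsto(tx,ty)$ converges to $(dx^2+|dy|^2)/x^2$, in $C^2$ on compact subsets of $\{x>0\}$. Given $\lambda\in\Sigma_k$ and $\eps>0$, choose a compactly supported smooth $k$-form $\omega$ on $\hh^{n+1}$ with $\|(\Delta_k-\lambda)\omega\|<\eps\|\omega\|$. The same inequality holds for the pulled back metric when $t$ is small. Hence $\lambda\in\sigma(\Delta_k)$.
\qed\\

The assumption at infinity enters only through the following result, which is proved in \cite[Sections 4 and 5]{Lee}.

\begin{theo}[\textbf{Lee}]\label{lee}
If $(X,g)$ is a Poincar\'e-Einstein manifold whose conformal infinity is of non-negative Yamabe type, then there is a smooth function $u>0$ on $X$ which satisfies \eqref{hypu} and tends to $+\infty$ at $M$.
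\end{theo}

\subsection{Structure equations}
From here to the end of Section \ref{coclosed}, $(X,g,u)$ satisfies the assumptions of Theorem \ref{th3}. We set
\[N:=n+1,\qquad Z:=\frac{du}{u},\qquad w:=1-|Z|^2,\qquad E:=\frac{\nabla^2u}{u}-g .\]
By \eqref{hypu}, $E$ is trace-free and $0\leq w\leq 1$. The last inequality in \eqref{struct2} below is a rewriting of \cite[Prop. 4.2]{Lee}.

\begin{lem}\label{structure}
We have
\begin{gather}
\nabla Z=g-Z\otimes Z+E,\qquad \dv Z=n+w, \label{struct1}\\
dw=-2wZ-2EZ,\qquad \dv(EZ)\geq |E|^2-2E(Z,Z). \label{struct2}
\end{gather}
Moreover, either $w>0$ everywhere, or $w$ and $E$ vanish identically.
\end{lem}
\textsl{Proof}: The formula for $\nabla Z$ follows from the definitions. Taking its trace gives $\dv Z$, and $dw=-2\nabla_ZZ$ gives the third identity. The Ricci identity and \eqref{hypu} imply $\dv(\nabla^2u)=N\,du+\Ric(du)$. Hence $\dv(uE)=(\Ric+ng)(du)$, that is
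\[\dv E=-EZ+(\Ric+ng)(Z).\]
Since $\cjg E,\nabla Z\cjd=|E|^2-E(Z,Z)$, we obtain
\[\dv(EZ)=|E|^2-2E(Z,Z)+(\Ric+ng)(Z,Z),\]
which proves \eqref{struct2}. Finally, $v:=u^2w\geq0$ satisfies $dv=-2u^2EZ$, so that $\dv(dv)\leq -2u^2|E|^2$. By the strong maximum principle, either $v>0$ or $v\equiv0$, and in the second case $E\equiv0$.
\qed\\

For a function $\phi$ we write
\[D\phi:=d\phi+\ndemi\,\phi Z .\]
Expanding the square and integrating by parts with \eqref{struct1}, we get for $\phi\in C_0^\infty(X)$
\begin{equation}\label{scalar}
\|d\phi\|^2-\frac{n^2}{4}\|\phi\|^2=\|D\phi\|^2+\frac{n(n+2)}{4}\int w\phi^2 .
\end{equation}
This contains Lee's bound $\Delta_0\geq n^2/4$.

\section{A Hardy inequality for the trace-free Hessian}

We now show that the two terms on the right of \eqref{scalar} control the weight $|E|$. It is essential for us to obtain the first power of $|E|$, although \eqref{struct2} only provides its square. This is the reason for the division by $\sqrt w$ in the proof.

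\begin{prop}\label{hardy}
For all $\phi\in H^1(X)$,
\begin{equation}\label{hardyeq}
2\sqrt N\int|E|\,\phi^2\leq 3\|D\phi\|^2+N(N+1)\int w\phi^2 .
\end{equation}
\end{prop}
\textsl{Proof}: By Lemma \ref{structure} we can assume $w>0$. Since $X$ is complete, $C_0^\infty(X)$ is dense in $H^1(X)$, and by Fatou's lemma it suffices to take $\phi\in C_0^\infty(X)$.

We use the classical vector field method for Hardy inequalities. For a smooth vector field $V$, let $\mc{L}V:=\dv V-n\cjg Z,V\cjd$. Integrating
\[0\leq |D\phi+\tfrac13\phi V|^2=|D\phi|^2+\tfrac13\cjg V,d(\phi^2)\cjd+\tfrac n3\cjg Z,V\cjd\phi^2+\tfrac19|V|^2\phi^2\]
gives
\begin{equation}\label{vf}
3\|D\phi\|^2\geq\int\Big(\mc{L}V-\frac13|V|^2\Big)\phi^2 .
\end{equation}
Set $r:=\sqrt w\in(0,1]$ and $Y:=r^{-1}EZ$. Then $|Z|^2=1-r^2$, and $dr=-rZ-Y$ by \eqref{struct2}. Using Lemma \ref{structure}, we compute
\begin{align*}
\mc{L}Y&=\frac{\dv(EZ)-\cjg Y,dr\cjd}{r}-n\cjg Y,Z\cjd\ \geq\ \frac{|E|^2+|Y|^2}{r}-N\cjg Y,Z\cjd,\\
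\mc{L}(rZ)&=\cjg dr,Z\cjd+r(n+r^2)-nr(1-r^2)=-\cjg Y,Z\cjd-r+(N+1)r^3 .
\end{align*}
We choose $V:=Y-NrZ$, so that the terms $\cjg Y,Z\cjd$ cancel:
\[\mc{L}V\geq\frac{|E|^2+|Y|^2}{r}+Nr-N(N+1)r^3 .\]
On the other hand, the inequalities $|A+B|^2\leq 3|A|^2+\frac32|B|^2$ and $\frac12(1-r^2)\leq 1-r$ give
\[\frac13|V|^2\leq|Y|^2+\frac12N^2r^2(1-r^2)\leq\frac{|Y|^2}{r}+N(N+1)r^2(1-r).\]
Subtracting, we find
\[\mc{L}V-\frac13|V|^2\geq\frac{|E|^2}{r}+Nr-N(N+1)r^2\geq 2\sqrt N\,|E|-N(N+1)w ,\]
and \eqref{hardyeq} follows from \eqref{vf}.
\qed\\

If a $1$-form $\alpha$ is in $H^1$, then so is the function $|\alpha|$, and $|d|\alpha||\leq|\nabla\alpha|$. Proposition \ref{hardy} thus implies
\begin{equation}\label{continuity}
\int|E|\,|\alpha|^2\leq C_n\big(\|\nabla\alpha\|^2+\|\alpha\|^2\big).
\end{equation}
In particular the quadratic form $\alpha\mapsto\int E(\alpha,\alpha)$ is well defined and continuous on $H^1$.

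\section{Coclosed one-forms}\label{coclosed}

In this section we fix $\alpha\in\mc{D}^1$ with $\delta\alpha=0$, so that $S$ is trace-free. We set
\[a:=\ndemi-1,\qquad b:=\ndemi+1,\qquad \zeta:=\cjg\alpha,Z\cjd,\qquad Q:=\|d\alpha\|^2-a^2\|\alpha\|^2 ,\]
and we define
\[P:=\frac12(Z\otimes\alpha+\alpha\otimes Z)-\frac{\zeta}{N}\,g,\qquad \til F:=F+a\,Z\wedge\alpha,\qquad \til S:=S+bP .\]
The tensors $P$ and $\til S$ are symmetric and trace-free. The constants come from the half-space model of $\hh^{n+1}$ with $u=1/x$. There, the form $x^{a}dy_1$ solves $\Delta_1\alpha=a^2\alpha$, and both $\til F$ and $\til S$ vanish for it.

\subsection{Two integral formulas}

\begin{lem}\label{formulas}
We have
\begin{align}
Q&=\int\Big(|\til F|^2+a(a+1)w|\alpha|^2+ab\,\zeta^2-2aE(\alpha,\alpha)\Big),\label{form1}\\
Q&\geq\int\Big(2|\til S|^2+b(b+1)w|\alpha|^2-b\Big(b+\frac nN\Big)\zeta^2+2bE(\alpha,\alpha)\Big).\label{form2}
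\end{align}
\end{lem}
\textsl{Proof}: For any smooth $1$-form $\beta$, \eqref{struct1} gives
\begin{align*}
\dv(|\beta|^2Z)&=2\cjg\nabla_Z\beta,\beta\cjd+(n+w)|\beta|^2,\\
\dv(\cjg\beta,Z\cjd\beta)&=\cjg\nabla_\beta\beta,Z\cjd+|\beta|^2-\cjg\beta,Z\cjd^2+E(\beta,\beta)-\cjg\beta,Z\cjd\,\delta\beta .
\end{align*}
The integrals of the right hand sides vanish when $\beta$ has compact support. They are continuous on $H^1$ by \eqref{continuity}, so they also vanish for $\beta=\alpha$. Now
\[F(Z,\alpha)=\cjg\nabla_Z\alpha,\alpha\cjd-\cjg\nabla_\alpha\alpha,Z\cjd,\qquad 2S(Z,\alpha)=\cjg\nabla_Z\alpha,\alpha\cjd+\cjg\nabla_\alpha\alpha,Z\cjd,\]
and therefore
\begin{align}
\int F(Z,\alpha)&=-\int\Big(\Big(a+\frac w2\Big)|\alpha|^2+\zeta^2-E(\alpha,\alpha)\Big),\label{intF}\\
\int 2S(Z,\alpha)&=-\int\Big(\Big(b+\frac w2\Big)|\alpha|^2-\zeta^2+E(\alpha,\alpha)\Big).\label{intS}
\end{align}
Expanding the squares, we have pointwise
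\begin{align}
|\til F|^2&=|F|^2+2aF(Z,\alpha)+a^2\big((1-w)|\alpha|^2-\zeta^2\big),\label{sqF}\\
2|\til S|^2&=2|S|^2+4bS(Z,\alpha)+b^2\Big((1-w)|\alpha|^2+\Big(1-\frac2N\Big)\zeta^2\Big).\label{sqS}
\end{align}
Integrating \eqref{sqF} and using \eqref{intF} with $a+2=b$ proves \eqref{form1}.

Since $b^2-a^2=2n$, the Bochner inequality \eqref{bochner} reads
\begin{equation}\label{korn}
2\|S\|^2\leq\|F\|^2+2n\|\alpha\|^2=Q+b^2\|\alpha\|^2 .
\end{equation}
We integrate \eqref{sqS} and use \eqref{intS} and \eqref{korn}. This proves \eqref{form2}, because $2b+b^2(1-\frac2N)=b(b+\frac nN)$.
\qed\\

We shall combine these formulas with the weights
\[\theta':=\frac{a(n-1)}{n^2}\in\Big(0,\frac12\Big),\qquad\theta:=1-\theta' .\]
Using $a+b=n$ and $b(b+1)-a(a+1)=2N$, we find
\begin{gather*}
\theta a-\theta'b=a-n\theta'=\frac an,\\
\theta ab-\theta'b\Big(b+\frac nN\Big)=b\Big(a-\theta'\,\frac{n(n+2)}{N}\Big)=\frac{2ab}{nN}=:c,\\
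\theta a(a+1)+\theta'b(b+1)=a(a+1)+2N\theta'=a\Big(\ndemi+2-\frac2{n^2}\Big).
\end{gather*}
Hence $\theta$ times \eqref{form1} plus $\theta'$ times \eqref{form2} is
\begin{equation}\label{combined}
\begin{split}
Q\geq&\int\Big(\theta|\til F|^2+2\theta'|\til S|^2+c\,\zeta^2\Big)\\
&+a\Big(\ndemi+2-\frac2{n^2}\Big)\int w|\alpha|^2-\frac{2a}{n}\int E(\alpha,\alpha).
\end{split}
\end{equation}
Only the last term can be negative.

\subsection{A refined Kato inequality}
Let $T$ be a trace-free symmetric $2$-tensor and $(e_0,\dots,e_n)$ an orthonormal basis. The Cauchy-Schwarz inequality gives $\sum_{i\geq1}T_{ii}^2\geq T_{00}^2/n$, so that
\begin{equation}\label{tracefree}
|T|^2\geq\frac Nn\,T_{00}^2+2\sum_{i=1}^nT_{i0}^2 .
\end{equation}

\begin{lem}\label{kato}
Let $\kappa:=\dfrac{3a}{N\sqrt n}$. Then, almost everywhere,
\[\kappa\,\big|D|\alpha|\big|^2\leq\theta|\til F|^2+2\theta'|\til S|^2+c\,\zeta^2 .\]
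\end{lem}
\textsl{Proof}: Let $\xi:=D|\alpha|$. It vanishes almost everywhere on $\{\alpha=0\}$. Where $\alpha\neq0$, choose an orthonormal basis with $e_0=\alpha/|\alpha|$. Then
\begin{gather*}
d|\alpha|=S(\cdot,e_0)+\frac12F(\cdot,e_0),\qquad (Z\wedge\alpha)(\cdot,e_0)=|\alpha|Z-\zeta e_0,\\
P(\cdot,e_0)=\frac12|\alpha|Z+\Big(\frac12-\frac1N\Big)\zeta e_0 .
\end{gather*}
Since $\frac{a+b}{2}=\ndemi$ and $\frac{b-a}{2}-\frac bN=\frac{n}{2N}$, we get $\til S(\cdot,e_0)+\frac12\til F(\cdot,e_0)=\xi+\frac{n}{2N}\zeta e_0$. In components,
\[\xi_0=\til S_{00}-\frac{n}{2N}\,\zeta,\qquad \xi_i=\til S_{i0}+\frac12\til F_{i0}\quad(1\leq i\leq n).\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{components}
\xi_0^2\leq K_0\Big(\frac{2\theta'N}{n}\,\til S_{00}^2+c\,\zeta^2\Big),\qquad
\xi_i^2\leq K_1\Big(4\theta'\til S_{i0}^2+\theta\til F_{i0}^2\Big),
\end{equation}
where
\begin{align*}
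K_0&:=\frac{n}{2\theta'N}+\frac{n^2}{4N^2c}=\frac{n^3}{2aN}\Big(\frac1{n-1}+\frac1{2(n+2)}\Big)=\frac{3n^3}{4a(n-1)(n+2)},\\
K_1&:=\frac1{4\theta'}+\frac1{4\theta}\leq\frac1{2\theta'}=\frac{n^2}{2a(n-1)} .
\end{align*}
For $n\geq3$ we have $\frac{n^2}{n^2-1}\leq\frac98$ and $\frac{\sqrt n}{n+2}\leq\frac1{2\sqrt2}$. Hence
\[\kappa K_0=\frac94\cdot\frac{n^2}{n^2-1}\cdot\frac{\sqrt n}{n+2}\leq\frac{81}{64\sqrt2}<1,\qquad
\kappa K_1\leq\frac{3}{2\sqrt n}\cdot\frac{n^2}{n^2-1}\leq\frac{27}{16\sqrt3}<1 .\]
We multiply the inequalities \eqref{components} by $\kappa$ and add them. The result follows from \eqref{tracefree} for $T=\til S$ and from $|\til F|^2\geq\sum_i\til F_{i0}^2$.
\qed

\subsection{The sharp estimate}

\begin{prop}\label{estimate}
Every $\alpha\in\mc{D}^1$ with $\delta\alpha=0$ satisfies
\[\|d\alpha\|^2\geq\Big(\ndemi-1\Big)^2\|\alpha\|^2+\frac16\int w|\alpha|^2 .\]
\end{prop}
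\textsl{Proof}: By \eqref{tracefree}, $E(\alpha,\alpha)\leq\sqrt{n/N}\,|E||\alpha|^2$. Proposition \ref{hardy} with $\phi=|\alpha|$ then gives
\[\frac{2a}{n}\int E(\alpha,\alpha)\leq\frac{a}{N\sqrt n}\cdot2\sqrt N\int|E||\alpha|^2\leq\kappa\,\big\|D|\alpha|\big\|^2+\frac{a(n+2)}{\sqrt n}\int w|\alpha|^2 .\]
We insert this into \eqref{combined}. By Lemma \ref{kato}, the first integral in \eqref{combined} absorbs $\kappa\|D|\alpha|\|^2$, and there remains
\[Q\geq a\Big(\ndemi-\sqrt n+2-\frac{2}{\sqrt n}-\frac2{n^2}\Big)\int w|\alpha|^2 .\]
The expression in parentheses is increasing in $n\geq1$, and for $n=3$ it equals $\frac{59}{18}-\frac5{\sqrt3}>\frac13$. Since $a\geq\frac12$, the proof is complete.
\qed\\

\noindent\textbf{Remark}: without Proposition \ref{hardy}, the Kato inequality falls just short. The proof of Lemma \ref{kato}, applied directly to $S$ and $F$, gives $|d|\alpha||^2\leq\frac nN|S|^2+\frac{n}{2(n-1)}|F|^2$. With \eqref{korn} and $\Delta_0\geq n^2/4$, this yields $\|d\alpha\|^2\geq(a^2-\frac14)\|\alpha\|^2$. This bound improves \eqref{oldbound}, but it is never sharp, and it says nothing in dimension $4$.

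\section{Proofs of the theorems}

\textsl{Proof of Theorem \ref{th3}}: Let $\alpha\in\mc{D}^1$. By \eqref{scalar} we have $\Delta_0\geq n^2/4$, so we can define $\phi:=\Delta_0^{-1}\delta\alpha$ and $\beta:=\alpha-d\phi$. Then $\beta\in\mc{D}^1$, $\delta\beta=0$ and $d\beta=d\alpha$. Moreover
\[\|\alpha\|^2=\|\beta\|^2+\|d\phi\|^2,\qquad\|d\phi\|^2=\cjg\Delta_0^{-1}\delta\alpha,\delta\alpha\cjd_{L^2}\leq\frac4{n^2}\|\delta\alpha\|^2 .\]
We apply Proposition \ref{estimate} to $\beta$. Since $\frac{n^2}{4}-a^2=n-1\geq2$ and $w\leq1$,
\[\|d\alpha\|^2+\|\delta\alpha\|^2-a^2\|\alpha\|^2\geq\int w\Big(\frac16|\beta|^2+2|d\phi|^2\Big).\]
Finally, $|\alpha|^2\leq(6+\frac12)(\frac16|\beta|^2+2|d\phi|^2)$ by the Cauchy-Schwarz inequality, so the right hand side is at least $\frac17\int w|\alpha|^2$.
\qed\\

\textsl{Proof of Theorem \ref{th1}}: The metric $g$ is complete, and Theorem \ref{lee} provides a function $u$ to which Theorem \ref{th3} applies. Thus $\sigma(\Delta_1)\subset[a^2,\infty)$, and Lemma \ref{inclusion} gives the opposite inclusion. Since $u\to+\infty$ at $M$, it has a minimum in $X$, and $w=1$ there. So $w>0$ everywhere by Lemma \ref{structure}. The inequality of Theorem \ref{th3} then shows that $a^2$ is not an eigenvalue.
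\qed\\

\textsl{Proof of Theorem \ref{th2}}: Assume (ii), and let $(X,g)$ be as in (i). By Lemma \ref{inclusion}, we only have to prove $\sigma(\Delta_k)\subset\Sigma_k$. This is clear if $k'=\ndemi$, because then $\Sigma_k=[0,\infty)$. For $k=0$ and $k=1$, it follows from \eqref{scalar} and Theorem \ref{th3}.

For $k=n+1$ and $k=n$, we use the Hodge star if $X$ is orientable. Otherwise we apply the same argument on the orientation cover, to which $u$ lifts. The lower bounds descend to $X$, since lifting a form does not change its Rayleigh quotient.

There remains the case $(n,k)=(3,2)$. Let $I\subset(0,\frac14)$ be a compact interval and let $\omega$ be in the range of the spectral projector of $\Delta_2$ on $I$. Then $\delta\omega$ and $d\omega$ are in the ranges of the spectral projectors of $\Delta_1$ and $\Delta_3$ on $I$, and these projectors vanish by the previous cases. So $\Delta_2\omega=0$, and $\omega=0$ since $0\notin I$. Hence $\sigma(\Delta_2)\subset\{0\}\cup[\frac14,\infty)$.

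Conversely, assume that (ii) fails. The manifolds of Proposition \ref{small}, which is proved in the next section, are orientable, so we can assume $k=k'$. If $2\leq k<\ndemi$, that proposition with $\eps=\frac14$ gives eigenvalues outside $\Sigma_k$. Otherwise $k=\frac{n+1}{2}$ with $n\geq5$, and $2\leq k-1<\ndemi$. We then take a coclosed eigenform $\omega$ of degree $k-1$ with eigenvalue $\lambda\in(0,\frac14)$. As $\|d\omega\|^2=\lambda\|\omega\|^2$, the form $d\omega$ is a non-zero $L^2$ eigenform of $\Delta_k$ with eigenvalue $\lambda\notin\Sigma_k$.
\qed

\section{Computations for the AdS-Schwarzschild metrics}

We use the following part of the main theorems of \cite{Ma}.

\begin{theo}[\textbf{Mazzeo}]\label{mazzeo}
Assume that $x^2g$ extends to a smooth metric on $\bar X$ with $|dx|_{x^2g}=1$ on $M$, and let $k<\ndemi$. Then the essential spectrum of $\Delta_k$ is $[(\ndemi-k)^2,\infty)$, and the $L^2$ kernel of $\Delta_k$ is isomorphic to $H^k(\bar X,M;\rr)$.
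\end{theo}

Let $h$ be the round metric on $S^{n-1}$ and let $R>0$. The AdS-Schwarzschild metric with horizon radius $R$ (see \cite{HP,Wi}) is
\[g_R=\frac{d\rho^2}{f(\rho)}+f(\rho)\,d\tau^2+\rho^2h,\qquad f(\rho)=\rho^2+1-\frac{R^n+R^{n-2}}{\rho^{n-2}},\]
where $\rho\geq R$ and $\tau\in\rr/T\zz$ with $T=4\pi/f'(R)$. It is a smooth metric on $X=\rr^2\times S^{n-1}$ with $\Ric=-ng_R$. The function $\rho$ is smooth on $\rr^2$, and $d\rho\wedge d\tau$ is the area form of this factor. With $x=1/\rho$, the metric $x^2g_R$ is smooth up to the boundary and $|dx|_{x^2g_R}=1$ there. It induces the product metric $d\tau^2+h$ on $S^1\times S^{n-1}$, which has positive scalar curvature.\\

\textsl{Proof of Proposition \ref{small}}: We can assume $\eps\leq\frac14$. The coclosed $(k-2)$-forms on $S^{n-1}$ form an infinite dimensional space. Fix a subspace $B$ of smooth such forms, of dimension $m+1$, and a constant $C$ such that $\|d\beta\|_h^2\leq C\|\beta\|_h^2$ on $B$.

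Let $p:=n+3-2k>3$. For $\beta\in B$, consider the smooth $k$-form
\[\omega_\beta:=\rho^{-p}\,d\rho\wedge d\tau\wedge\beta .\]
Since $p=(n-1)-2(k-2)$, we have $\star_{g_R}\omega_\beta=\pm\star_h\beta$. This form is closed, so $\delta\omega_\beta=0$. Moreover $d\omega_\beta=\rho^{-p}d\rho\wedge d\tau\wedge d\beta$. The volume element is $\rho^{n-1}d\rho\,d\tau\,{\rm dvol}_h$, hence
\[\|\omega_\beta\|^2=T\|\beta\|_h^2\int_R^\infty\rho^{-p}d\rho,\qquad\|d\omega_\beta\|^2=T\|d\beta\|_h^2\int_R^\infty\rho^{-p-2}d\rho .\]
Thus the forms $\omega_\beta$ span an $(m+1)$-dimensional subspace of $\mc{D}^k\cap\ker\delta$ on which the Rayleigh quotient of $\Delta_k$ is at most $C/R^2$. We choose $R$ so that $C/R^2<\eps$.

The closed subspace $\ker\delta$ of $L^2$ reduces $\Delta_k$. By Theorem \ref{mazzeo}, there is no essential spectrum below $(\ndemi-k)^2\geq\frac14$. The min-max principle therefore gives $m+1$ linearly independent coclosed eigenforms with eigenvalues in $[0,\eps)$. By Theorem \ref{mazzeo} again, the kernel of $\Delta_k$ is isomorphic to $H^k(\bar X,M;\rr)\simeq H^{k-2}(S^{n-1};\rr)$, which has dimension at most $1$. So at least $m$ of these eigenvalues are positive.
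\qed\\

\noindent\textbf{Remark}: for $3\leq k<\ndemi$, these manifolds have no $L^2$ harmonic $k$-forms. The vanishing of $H^k(\bar X,M;\rr)$ is therefore not enough to restore the equality $\sigma(\Delta_k)=\Sigma_k$.

\end{document}
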